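\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathfrak P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\tikzset{cable/.style={line width=1.6pt},lab/.style={font=\scriptsize}}
\newcommand{\dia}[1]{\;\begin{tikzpicture}[baseline=-.6ex,x=6mm,y=6mm]#1\end{tikzpicture}\;}
\newcommand{\bx}[2]{\draw[fill=white] (#1-.5,-.5) rectangle (#1+.5,.5);\node at (#1,0) {$#2$};}

\title{A commutator approach to the subfactor of a planar algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the tower of factors built from a subfactor planar algebra has that
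planar algebra as its standard invariant. The relative commutants are obtained
from one commutation relation and one inner product.
\end{abstract}

\section{Introduction}

Guionnet, Jones and Shlyakhtenko \cite{GJS} associated to every subfactor planar
algebra $\PP$ of modulus $\delta>1$ a tower of II$_1$ factors
$M_0\subset M_1\subset\cdots$ with standard invariant $\PP$, and so obtained a
new proof of Popa's reconstruction theorem \cite{Po}. Jones, Shlyakhtenko and
Walker \cite{JSW}, and independently Kodiyalam and Sunder \cite{KS}, removed the
free probability from the argument by passing to an orthogonal basis. The main
difficulty is to compute $M_0'\cap M_k$. In \cite{JSW} one decomposes $L^2(M_k)$
as a bimodule over the algebra generated by the cup $\cup$, finds the commutant
of $\cup$ from the absence of eigenvalues for a semicircular operator, and solves
a recurrence imposed on that commutant by a second element. The decomposition is
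also the basis of the treatment in \cite{Br}, which is adapted in \cite{BHP}.

Here we use no decomposition and no spectral theory, and we never determine the
commutant of $\cup$. A relation between two isometries shows that a vector which
commutes with $\cup$, and has no part of degree zero, begins with a cup. An inner
product shows that a nonzero vector beginning with a cup does not commute with
the second Jones--Wenzl element. These two steps, Lemmas \ref{first} and
\ref{second}, are the new part of the paper. The first is the virial argument of
operator theory, applied to a relation like the one defining Voiculescu's dual
systems \cite{Vo}; see Dabrowski \cite{Da} for related commutator estimates that
give factoriality. The construction itself, the plan of testing against two
elements, and the map $X$ of Section \ref{basis} come from \cite{JSW}. The
remaining steps are shortened forms of arguments in \cite{GJS,JSW,KS}, and we give
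them in full. From subfactor theory we quote only the basic construction and the
theorem of Jones that defines the planar algebra of a subfactor. We work in the
orthogonal basis up to the main result, Theorem \ref{main}, and then transfer it
to the algebras of \cite{GJS}.

\section{Setup}

Fix a subfactor planar algebra $\PP=(P_n^\pm)$ of modulus $\delta>1$, and put
$P_n=P_n^+$. Thus $\PP$ is spherical, $P_0^\pm=\mathbb C$, a closed loop counts
$\delta$, and each $P_n^\pm$ is a finite dimensional C$^*$-algebra on which the
diagrammatic trace is positive and faithful. We write $P_{n,k}$ for $P_{n+k}$ with
its elements drawn as
\[
\dia{\draw[cable] (-1.3,0)--(1.3,0) (0,0)--(0,1.2);\bx{0}{a}
\node[lab,below] at (-1,0){$k$};\node[lab,below] at (1,0){$k$};
\node[lab,right] at (0,.95){$2n$};}
\]
and call $n$ the \emph{degree}. Thick lines are bundles of parallel strings. The
top left corner is the distinguished interval and is unshaded, which fixes all
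shadings. Top strings are counted from the left. The element $a^*\in P_{n,k}$ is
the mirror image of $a$ in a vertical line.

For $a,b\in P_{n,k}$ let $\ip ab$ be $\delta^{-k}$ times the closed diagram in
which each string of $a$ is joined to the corresponding string of the mirror
image of $b$. This is an inner product. Let $Gr_k=\bigoplus_{n\ge0}P_{n,k}$, with
orthogonal summands, and let $H_k$ be its completion. Write $1\in P_{0,k}$ for $k$
horizontal strings, and put $\tr(a)=\ip a1$.

Adding a horizontal string below the box embeds $Gr_k$ isometrically in
$Gr_{k+1}$, and we treat this as an inclusion. The orthogonal projection
$E_k:Gr_{k+1}\to Gr_k$ is $\delta^{-1}$ times the operation of joining the lowest
left string to the lowest right string under the box.

\section{The $*$-algebra $Gr_k$}

\begin{definition}
For $a\in P_{m,k}$, $b\in P_{n,k}$ and $0\le i\le 2\min(m,n)$ put
\[
a\star_i b=
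\dia{\draw[cable] (-1.2,0)--(3.2,0) (-.25,0)--(-.25,1.4) (2.25,0)--(2.25,1.4)
(.25,.5) to[out=90,in=90] (1.75,.5);\bx{0}{a}\bx{2}{b}
\node[lab,above] at (1,.95){$i$};\node[lab,below] at (1,0){$k$};}
\in P_{m+n-i,k},
\]
where the last $i$ top strings of $a$ are joined to the first $i$ of $b$. For
larger $i$ put $a\star_i b=0$. Define $a\star b=\sum_i a\star_i b$ and
$a\bullet b=a\star_0b$.
\end{definition}

\begin{proposition}
$(Gr_k,\star)$ is an associative unital $*$-algebra, $\tr$ is a trace on it, and
$\tr(a\star b^*)=\ip ab$. The inclusions $Gr_k\subset Gr_{k+1}$ are trace
preserving unital $*$-homomorphisms.
\end{proposition}

\begin{proof}
Associativity is part of Proposition \ref{change}, whose proof uses only the
definitions. Reflecting the picture gives $(a\star b)^*=b^*\star a^*$. A term
$a\star_i b$ has degree zero only if $m=n$ and $i=2n$. So
$\tr(a\star b^*)=\ip ab$, and $\tr(a\star b)$ and $\tr(b\star a)$ are given by the
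same diagram on the sphere. A horizontal string added below the boxes plays no
part in any of these operations.
\end{proof}

The subalgebra $P_{0,k}$ is $P_k$ with its usual product, involution, trace and
inclusion in $P_{k+1}$, the usual pictures being turned through a right angle.

\begin{proposition}
For $a\in Gr_k$ the maps $b\mapsto a\star_i b$ and $b\mapsto b\star_i a$ are
bounded. Hence so are left and right multiplication by $a$.
\end{proposition}

\begin{proof}
Let $a\in P_{m,k}$ and $i\le 2m$. Join $a$ to its mirror image along its $k$ left
strings and its first $2m-i$ top strings. This gives an element
$h\in P^\pm_{k+i}$. For $2n\ge i$, the C$^*$-algebra $P^\pm_{k+i}$ acts on
$P_{n,k}$ by attaching a box to the $k$ left strings and the first $i$ top
strings. The action is a $*$-representation, so for $b\in P_{n,k}$
\[
\|a\star_i b\|^2=\ip{h\cdot b}{b}\le\|h\|_{C^*}\|b\|^2 .
\]
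The constant does not depend on $n$, and different degrees $n$ have orthogonal
images. This proves the first bound, and the second is its mirror image.
\end{proof}

\section{The factors $M_k$}

\begin{definition}
$M_k$ is the von Neumann algebra on $H_k$ generated by the left multiplications
by elements of $Gr_k$.
\end{definition}

As for any unital Hilbert algebra, $\tr$ extends to a faithful normal trace on
$M_k$, and $H_k=L^2(M_k)$. The inclusions extend to normal inclusions
$M_k\subset M_{k+1}$, and $E_k$ extends to the trace preserving conditional
expectation. We omit $\star$ from products when convenient. For $a\in Gr_k$ and
$\xi\in H_k$ we write $[a,\xi]=a\star\xi-\xi\star a$ and $\|\xi\|$ for the
$L^2$-norm. Identities checked on homogeneous vectors extend to $H_k$ by
continuity.

We shall use two elements of $Gr_0\subset Gr_k$:
\[
\cup=\dia{\draw (0,.3) arc (180:360:.4);}\in P_{1,0},\qquad
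v=\dia{\draw (0,.4) arc (180:360:.75) (.45,.4) arc (180:360:.3);}
-\frac1\delta
\dia{\draw (0,.3) arc (180:360:.3) (.9,.3) arc (180:360:.3);}\in P_{2,0}.
\]
Capping the first two strings of $v$, or the last two, gives zero. Also
$\|v\|^2=\delta^2-1>0$.

Define isometries of $H_k$ by
\[
S\xi=\delta^{-1/2}\,\cup\bullet\,\xi,\qquad T\xi=\delta^{-1/2}\,\xi\bullet\cup .
\]
Their adjoints vanish in degree zero. In positive degree they are $\delta^{-1/2}$
times capping the first two, respectively the last two, top strings. We say that
$\xi$ \emph{begins with a cup} if it lies in the range of $S$. Let $p$ be the
projection of $H_k$ onto $P_{0,k}$.

\begin{lemma}\label{first}
If $\xi\in H_k$ and $p\xi=0$, then
$\|\xi-SS^*\xi\|^2\le 2\delta^{-1/2}\|\xi\|\,\|[\cup,\xi]\|$.
In particular, if also $[\cup,\xi]=0$, then $\xi$ begins with a cup.
\end{lemma}

\begin{proof}
Summing over $i=0,1,2$, left multiplication by $\cup$ is
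$\sqrt\delta\,S+(1-p)+\sqrt\delta\,S^*$. Right multiplication is the same with $T$
in place of $S$. Hence
\[
[\cup,\xi]=\sqrt\delta\,D\xi,\qquad\text{where } D=S+S^*-T-T^*=D^* .
\]
Clearly $TS=ST$. In positive degree $T^*S=ST^*$, since the new cup and the cap
involve different strings. In degree zero $S=T$, so there $T^*S=1$ while
$ST^*=0$. Thus $T^*S-ST^*=p$, and
\[
DS-SD=1-SS^*-p .
\]
Since $p\xi=0$, this gives
\[
\|\xi-SS^*\xi\|^2=\ip{S\xi}{D\xi}-\ip{D\xi}{S^*\xi}\le2\|\xi\|\,\|D\xi\| .
\qedhere
\]
\end{proof}

\begin{lemma}\label{second}
If $\xi\in H_k$ begins with a cup, then
$\|[v,\xi]\|\ge(1-\delta^{-1/2})\|v\|\,\|\xi\|$.
\end{lemma}

\begin{proof}
Write $\xi=\cup\bullet\eta$, so that $\|\eta\|=\delta^{-1/2}\|\xi\|$. We pair
$[v,\xi]$ with $v\bullet\xi$.

We have $v\star_1\xi=v\bullet\eta$ by straightening a string. For $i\ge2$ we have
$v\star_i\xi=0$, because the cup closes off the last two strings of $v$. So
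\[
v\star\xi=v\bullet(\xi+\eta).
\]

Next, $\xi\star v$ is orthogonal to $v\bullet\xi$. Indeed, let $\xi_n$ be the part
of $\xi$ of degree $n$, and note that $\xi_0=0$. The term $\xi_n\star_i v$ has
degree $n+2-i$, and $v\bullet\xi$ lives in degrees at least $3$, so only terms
with $i\le n-1$ matter. In these $i\le 2n-2$, so the initial cup of $\xi_n$ is
untouched and the term lies in the range of $S$. But $S^*(v\bullet\xi)=0$.

Finally $\ip{v\bullet\zeta}{v\bullet\zeta'}=\|v\|^2\ip{\zeta}{\zeta'}$ for all
$\zeta,\zeta'\in H_k$, as the two copies of $v$ form a closed diagram by
themselves. Therefore
\[
\bigl|\ip{[v,\xi]}{v\bullet\xi}\bigr|=\|v\|^2\,\bigl|\ip{\xi+\eta}{\xi}\bigr|
\ge(1-\delta^{-1/2})\|v\|^2\|\xi\|^2 .
\]
Now apply the Cauchy--Schwarz inequality, with $\|v\bullet\xi\|=\|v\|\,\|\xi\|$.
\end{proof}

\begin{theorem}\label{relcomm}
$M_0'\cap M_k=P_{0,k}$ for every $k\ge0$.
\end{theorem}

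\begin{proof}
If $x\in P_{0,k}$ and $a\in Gr_0$, then $ax$ and $xa$ are both the diagram with
$a$ placed above $x$. So $P_{0,k}\subset M_0'\cap M_k$. Conversely, let
$x\in M_0'\cap M_k$. The vector $\xi=x-px$ commutes with $\cup$ and with $v$. It
begins with a cup by Lemma \ref{first}, so it is zero by Lemma \ref{second}.
\end{proof}

For $0\le j\le k$ and $x\in P_{0,k}$ define
\[
F_j(x)=\delta^{-j}
\dia{\draw[cable] (-1.4,-.25)--(1.4,-.25) (-1.4,1.25)--(1.4,1.25);
\draw[cable,rounded corners] (0,.25)--(.95,.25)--(.95,.85)--(-.95,.85)--(-.95,.25)--(0,.25);
\bx{0}{x}\node[lab,right] at (1.4,1.25){$j$};\node[lab,right] at (.95,.55){$j$};
\node[lab,right] at (1.4,-.25){$k-j$};} ,
\]
that is, close the upper $j$ strings over the box and put $j$ horizontal strings
above the result. The map $F_j$ is idempotent, and it is self-adjoint by
sphericality.

\begin{corollary}\label{higher}
$F_j$ is the trace preserving conditional expectation of $M_0'\cap M_k$ onto
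$M_j'\cap M_k$. Each $M_k$ is a II$_1$ factor.
\end{corollary}

\begin{proof}
An element of the range of $F_j$ commutes with $Gr_j$, because in the product one
diagram lies above the other. Conversely, let $x\in M_j'\cap M_k$. Then
$x\in P_{0,k}$ by Theorem \ref{relcomm}. Let $w\in P_{j,j}$ be the diagram in
which the $j$ strings on each side turn up to the top. The equation $xw=wx$ reads
\[
\dia{\draw[cable] (-1.1,-.25)--(2.6,-.25);
\draw[cable,rounded corners] (-1.1,.25)--(1.1,.25)--(1.1,1.1);
\draw[cable,rounded corners] (1.8,1.1)--(1.8,.25)--(2.6,.25);\bx{0}{x}
\node[lab,above] at (1.1,1.1){$j$};\node[lab,above] at (1.8,1.1){$j$};}
=
\dia{\draw[cable] (-2.6,-.25)--(1.1,-.25);
\draw[cable,rounded corners] (-2.6,.25)--(-1.8,.25)--(-1.8,1.1);
\draw[cable,rounded corners] (-1.1,1.1)--(-1.1,.25)--(1.1,.25);\bx{0}{x}
\node[lab,above] at (-1.8,1.1){$j$};\node[lab,above] at (-1.1,1.1){$j$};} .
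\]
On both sides, join the last $j$ top strings to the upper $j$ right strings, and
bend the other $j$ top strings down to the right. We get
$\delta^jx=\delta^jF_j(x)$. So $F_j$ is the orthogonal projection onto
$M_j'\cap M_k$.

The range of $F_k$ is $\mathbb C1$, so $M_k$ is a factor. It has a finite trace,
and it is infinite dimensional because $S$ is a proper isometry of $L^2(M_k)$.
\end{proof}

\begin{definition}
For $k\ge1$ let
$e_k=\dfrac1\delta
\dia{\draw[cable] (0,.6)--(1.6,.6);
\draw (0,.2) arc (90:-90:.35) (1.6,.2) arc (90:270:.35);
\node[lab,right] at (1.6,.6){$k-1$};}\in P_{0,k+1}$.
\end{definition}

\begin{proposition}\label{tower}
$M_{k+1}$ is the basic construction for $M_{k-1}\subset M_k$, with Jones
projection $e_k$, and $[M_k:M_{k-1}]=\delta^2$.
\end{proposition}

\begin{proof}
Write $e=e_k$. The pictures show that $e$ is a projection, that
$E_k(e)=\delta^{-2}$, and that $exe=E_{k-1}(x)e$ for $x\in Gr_k$. They also give
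the pull-down identity of \cite{PP},
\[
Gr_{k+1}\,e=Gr_k\,e .
\]
To see this, take $z\in Gr_{k+1}$, join its two lowest right strings to each
other, and bring its lowest left string under the box to the right side. The
result is an element $y\in Gr_k$ with $ye=ze$.

By this identity and its adjoint, $Gr_k\,e\,Gr_k$ spans a nonzero two-sided ideal
of $Gr_{k+1}$. Its weak closure is an ideal of the factor $M_{k+1}$, so it is all
of $M_{k+1}$. Thus $M_k$ and $e$ generate $M_{k+1}$.

For $x\in Gr_k$ we have $\|\delta xe\|^2=\delta^2\tr(x^*xE_k(e))=\|x\|^2$. Hence
$x\mapsto\delta xe$ extends to a unitary from $H_k$ onto the closure of
$Gr_{k+1}e$, which is a left $M_{k+1}$-module. This gives a normal representation
of $M_{k+1}$ on $H_k$, which is faithful since $M_{k+1}$ is a factor. In it $M_k$
acts by left multiplication, and $e$ acts as the projection onto $H_{k-1}$ because
$exe=E_{k-1}(x)e$. So the image is the basic construction. As this is a II$_1$
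factor, the index is finite and equals $\tr(e)^{-1}=\delta^2$ \cite{J83}.
\end{proof}

Recall that a finite index subfactor $N_0\subset N_1$ is \emph{extremal} if the
normalised traces of $N_1$ and of the commutant $N_0'$ on $L^2(N_1)$ agree on
$N_0'\cap N_1$. Let $(N_k)$ be the tower of an extremal subfactor of index
$\delta^2$. By Jones's theorem \cite[Theorem 4.2.1]{J99}, in the form stated in
\cite[Theorem 2.1]{KS}, the spaces $N_0'\cap N_k$ carry exactly one subfactor
planar algebra structure of modulus $\delta$ such that:
\begin{enumerate}
\item[(a)] its products, involutions and inclusions are those of the algebras
$N_0'\cap N_k$;
\item[(b)] the diagrams $e_k$ are the Jones projections of the tower;
\item[(c)] the tangles $E_{k-1}$ and $F_1$ are the trace preserving conditional
expectations of $N_0'\cap N_k$ onto $N_0'\cap N_{k-1}$ and $N_1'\cap N_k$.
\end{enumerate}
This structure is the planar algebra of the subfactor.

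\begin{theorem}\label{main}
Let $\PP$ be a subfactor planar algebra of modulus $\delta>1$. Then
$M_0\subset M_1$ is an extremal II$_1$ subfactor of index $\delta^2$ with Jones
tower $(M_k)$, and the identifications $P_k=P_{0,k}=M_0'\cap M_k$ form an
isomorphism of $\PP$ with its planar algebra.
\end{theorem}

\begin{proof}
Proposition \ref{tower} identifies the tower and gives (b). Theorem \ref{relcomm}
gives (a). The conditional expectation $E_{k-1}$ maps $P_{0,k}$ onto $P_{0,k-1}$,
and with Corollary \ref{higher} this gives (c).

It remains to check extremality. Represent $M_2$ on $L^2(M_1)$ as $JM_0'J$, where
$J$ is the canonical conjugation. For $x\in M_0'\cap M_1$ let $x'=Jx^*J$ be right
multiplication by $x$. Then $x'\in M_1'\cap M_2$, and $\tr(x')$ is the trace of
$x$ in $M_0'$. Since $x$ commutes with $M_0$ we have $x'e_1=xe_1$. The pictures
give $E_1(e_1)=F_1(e_1)=\delta^{-2}$, so
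\[
\delta^{-2}\tr(x')=\tr(x'e_1)=\tr(xe_1)=\delta^{-2}\tr(x).\qedhere
\]
\end{proof}

\section{Change of basis}\label{basis}

The graded algebra of \cite{GJS} is the vector space $Gr_k$ with the product
$\bullet$, which is visibly associative, and with the same involution and
inclusions. Its normalised trace $Tr(a)$ is obtained by closing all the top
strings of $a$ with a Temperley--Lieb diagram, applying $\tr$, and summing over
the diagrams.

A \emph{capping} of $a\in P_{n,k}$ joins some pairs of its top strings by
non-crossing arcs, leaving no free string under an arc. Following \cite{JSW}, let
$X(a)$ be the sum over all cappings of $a$, the empty one included.

\begin{proposition}\label{change}
$X$ is a linear bijection of $Gr_k$ that commutes with $*$ and with the
inclusions, and
\[
X(a\bullet b)=X(a)\star X(b),\qquad \tr(X(a))=Tr(a).
\]
In particular $\star$ is associative.
\end{proposition}

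\begin{proof}
$X(a)$ is $a$ plus terms of lower degree, so $X$ is bijective. Cappings are
permuted by reflection and do not involve the side strings, so $X$ commutes with
$*$ and with the inclusions. The part of $X(a)$ of degree zero is the sum over the
cappings with no free string, which gives the formula for the trace.

In a capping of $a\bullet b$, the arcs with both ends on $a$ form a capping $a'$
of $a$, and those with both ends on $b$ form a capping $b'$ of $b$. Suppose there
are $i$ other arcs. They do not cross and cover no free string, so they join the
last $i$ top strings of $a'$ to the first $i$ of $b'$. The result is
$a'\star_i b'$. Each such term of $X(a)\star X(b)$ arises exactly once.
\end{proof}

So $X$ extends to an isomorphism from the tower of \cite{GJS} onto $(M_k)$ which
is the identity on each $P_{0,k}$. Theorem \ref{main} therefore holds for that
tower as well.

\end{document}
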